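\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\BB}{\mathbb B}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\ii}{\mathbf i}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dep}{\operatorname{dep}}

\title{Sharp thresholds for the Gaussian Unitary Ensemble in Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find how far from the boundary a uniformly random alternating sign matrix of size $N$ is described, in total variation, by the Gaussian Unitary Ensemble. The first $k$ rows are close to the GUE--corners process if and only if $k=o(N^{1/5})$, and to a random lozenge tiling of a hexagon if and only if $k=o(N^{3/7})$. Each of them separately is close to GUE, after a deterministic shift, if and only if $k=o(N^{1/2})$. We also show that the four sides of the square are asymptotically independent. For fixed $k$ this holds in the six--vertex model with any $\Delta<1$.
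\end{abstract}

\section{Introduction}

A square matrix with entries $0,\pm1$ is an \emph{Alternating Sign Matrix} (ASM) if the nonzero entries of each row and each column read $1,-1,1,\dots,-1,1$. ASMs of size $N$ encode the configurations of the six--vertex model with domain wall boundary conditions, and the uniform measure corresponds to equal vertex weights.

Much is now known about a large uniformly random ASM. Its arctic curve was established by Aggarwal \cite{A}, and its limit shape by Bufetov and Obukhov \cite{BO}. Tracy--Widom laws for the arctic boundary were obtained in \cite{ACJ}, \cite{Li}, \cite{L}. Convergence to the Airy line ensemble is due to Liao \cite{L} and, for more general weights, to Liao and Zhang \cite{LZ}. These results exclude the four points where the curve touches the square. Near such a point Gorin \cite{G}, building on \cite{GP}, proved that for \emph{fixed} $k$ the first $k$ rows converge weakly to the GUE--corners process, and he suggested that the four limits are independent. Gorin and Liechty \cite{GL} extended the convergence to all weights with $\Delta<1$; the free fermion case goes back to \cite{JN}. Here we let $k$ grow, replace weak convergence by total variation, and find the exact ranges of $k$.

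Let $\lambda^j=(\lambda^j_1<\dots<\lambda^j_j)$ list the columns in which the sum of the first $j$ rows of a uniformly random ASM of size $N$ equals $1$. These rows form a Gelfand--Tsetlin pattern, that is, $\lambda^{j+1}_i\le\lambda^j_i\le\lambda^{j+1}_{i+1}$. A pattern whose rows are strictly increasing is a \emph{monotone triangle}. We write $\lambda^{\le k}=(\lambda^1,\dots,\lambda^k)$ and compare it with three objects.

The first is the \emph{GUE--corners process}. Here $g^j=(g^j_1<\dots<g^j_j)$ is the spectrum of the top--left $j\times j$ corner of a Hermitian matrix $H$ with density proportional to $\exp(-\tr H^2/2)$. The second is the uniformly random Gelfand--Tsetlin pattern $\mu$ with $2N$ rows whose last row is $N$ copies of $1$ followed by $N$ copies of $N$. It encodes a uniformly random lozenge tiling of the hexagon with sides $N-1,N,N$. For the third, set
$$
\sigma^2=\frac{3N}8,\qquad V(x)=\prod_{i<j}(x_j-x_i),\qquad \ell^j_i=\lambda^j_i+i-\frac{N+j}2-1 .
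$$
The \emph{discrete GUE} $\Pi_j$ is the law on increasing $j$--tuples $\ell$ in the lattice $\LL_j=\mathbb Z+\frac{N+j}2$ with weights proportional to $V(\ell)^2\exp(-|\ell|^2/2\sigma^2)$. We write $\TV$ for the total variation distance, $[\,\cdot\,]$ for rounding to the nearest integer, and $[\,\cdot\,]_{\LL}$ for rounding to the nearest point of a lattice $\LL$.

\begin{theorem}\label{main}
Let $N\to\infty$ and $1\le k=k(N)\le N$.
\begin{enumerate}
\item Suppose that $k/N^{1/5}\to r\in[0,\infty]$. The probability that the first $k$ rows contain the maximal possible number $k(k-1)/2$ of entries $-1$ tends to
$$\exp(-\varkappa_1r^{5/2}),\qquad \varkappa_1=\frac{128}{45\pi^2}\Big(\frac83\Big)^{1/2}.$$
Moreover, $\TV\big(\lambda^{\le k},[\frac{N+1}2+\sigma g^{\le k}]\big)\to0$ if and only if $r=0$.
\item Suppose that $k/N^{3/7}\to r\in[0,\infty]$. Then
$$\TV(\lambda^{\le k},\mu^{\le k})\to1-\exp(-\varkappa_2r^{7/2}),\qquad \varkappa_2=\frac{64}{315\pi^2}\Big(\frac83\Big)^{3/2}.$$
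\item We have $\max_{j\le k}\TV(\ell^j,\Pi_j)\to0$ if and only if $k=o(N^{1/2})$. In this range also $\TV(\ell^k,[\sigma g^k]_{\LL_k})\to0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} Part 1 contains the main theorem of \cite{G}. Part 3 transfers limit theorems for GUE to ASMs. For example, if $k\to\infty$ and $k=o(\sqrt N)$, then $\ell^k$ has sine--kernel statistics in the bulk, and $k^{1/6}\sigma^{-1}\big(\lambda^k_k-\frac{N-k}2-2\sigma\sqrt k\big)$ converges to the GUE Tracy--Widom law.

\medskip

Rotating the matrix, we get one array $\lambda^{\le k}$ for each side of the square.

\begin{theorem}\label{indep}
\begin{enumerate}
\item For the uniformly random ASM and $k=o(N^{3/7})$, the total variation distance between the joint law of the four arrays and the product of their laws tends to $0$.
\item Consider the domain wall six--vertex model with weights $\mathsf a,\mathsf b,\mathsf c>0$ such that $\Delta=(\mathsf a^2+\mathsf b^2-\mathsf c^2)/(2\mathsf a\mathsf b)<1$, and fix $k$. The four arrays, centered and scaled as in \cite{GL}, converge jointly to four independent GUE--corners processes.
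\end{enumerate}
\end{theorem}

We are not aware of earlier GUE approximations for ASMs with growing $k$. Theorem \ref{main} resembles the transition from Wishart matrices to the Gaussian ensembles, see \cite{RR} and references therein. Its second part gives a quantitative link between ASMs and lozenge tilings; a direct link was anticipated in \cite{G}. For growing $k$ we treat only equal weights. We do not claim that the exponent in Theorem \ref{indep} is optimal. Local statistics presumably stay those of GUE for all $k=o(N)$, but we do not prove this.

We start from exact formulas of Fischer \cite{F} and of Colomo and Pronko \cite{CP}. They express the law of a row as a product of two factors, each of which is a determinant distorted by a pair interaction. For $k\gg N^{3/7}$ the interaction is not small. We decouple it by a Gaussian field, as in the Hubbard--Stratonovich transformation, and find that it multiplies the two factors by reciprocal constants.

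Section \ref{S_exact} collects the exact formulas, and Section \ref{S_loc} rewrites them through Hermite functions. The interaction is removed in Section \ref{S_slater}. The theorems are proved in Sections \ref{S_main} and \ref{S_indep}.

\section{Exact formulas for Gelfand--Tsetlin patterns}\label{S_exact}

In Sections \ref{S_exact}--\ref{S_slater} we assume that $N$ is large and $1\le k\le t_0\sqrt N$. We put
$$t=k/\sqrt N,\qquad \rho=\sqrt k/\sigma,\qquad\text{so that}\quad k\rho^2=\tfrac83t^2 .$$
Three small constants $\delta_0,\delta,t_0$ are chosen in this order. Positive constants $c,C$ do not depend on $N,k,t_0$, and all $o(\cdot)$ terms are uniform in $k$. The index $a$ runs over $0,\dots,k-1$, and $i,j$ run over $1,\dots,k$.

\subsection{The two factors}

Let $\LL=\LL_k$, let $W$ be the set of strictly increasing $k$--tuples in $\LL$, and let $d_i=i-\frac{k+1}2$. We identify a row $\lambda$ of length $k$ with $\ell=\lambda+d-\frac{N+1}2\in W$.

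Let $\alpha_0(\ell)$ and $\alpha(\ell)$ count the Gelfand--Tsetlin patterns and the monotone triangles with $k$ rows and last row $\lambda$. All these triangles are equally likely values of $\lambda^{\le k}$; let $\beta(\ell)$ be the probability of any one of them. Define $\beta^H(\ell)$ in the same way for $\mu^{\le k}$. Thus $\Prob(\ell^k=\ell)=\alpha(\ell)\beta(\ell)$.

Weyl's dimension formula reads $\alpha_0=V(\ell)/\prod_aa!$. Set $S(z,z')=1-z+zz'$, and let $E_i$ increase $\lambda_i$ by $1$. For strictly increasing $\lambda$, \cite[Theorem 1]{F} states that
\begin{equation}\label{fischer}
\alpha=\prod_{i<j}S(E_i,E_j)\,\frac{V(\lambda)}{\prod_aa!}.
\end{equation}
Let $h_n(z)$ be the expectation of $z^{\lambda^1_1-1}$ for ASMs of size $n$. The formula of \cite[Section 4]{CP} for the partition function of the lower $N-k$ rows (see also \cite{CDP}), taken at equal weights, says that for $1\le\lambda_1<\dots<\lambda_k\le N$
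\begin{equation}\label{CPformula}
\beta=\oint\!\cdots\!\oint\frac{\mathcal D(z)}{\prod_{i<j}S(z_i,z_j)}\prod_j\frac{dz_j}{2\pi\ii\,z_j^{\lambda_j}},\qquad
\mathcal D(z)=\det\big[z_j^{k-1-a}(z_j-1)^ah_{N-k+1+a}(z_j)\big].
\end{equation}
The contours are small circles around $0$.

We pass to the variables $x_j=\log z_j$. Let $b_{m,\nu}$ be the beta--binomial law on $\{0,\dots,m\}$, with weights proportional to $\binom{y+\nu-1}{y}\binom{m-y+\nu-1}{m-y}$. Its centered Laplace transform is
\begin{equation}\label{eta}
\eta_{m,\nu}(x)=\sum_yb_{m,\nu}(y)e^{x(y-m/2)}=c_\nu\int_{-1}^1(1-s^2)^{\nu-1}\big(\cosh\tfrac x2+s\sinh\tfrac x2\big)^mds ,
\end{equation}
where $c_\nu\le C\sqrt\nu$. Zeilberger's refined enumeration \cite{Z} states that $h_n(e^x)=e^{(n-1)x/2}\eta_{n-1,n}(x)$. Define
$$
f_a=(2\sinh\tfrac x2)^a\,\eta_{N-k+a,\,N-k+a+1},\qquad f^H_a=(2\sinh\tfrac x2)^a\,\eta_{N+k-2-a,\,N-k+a+1},
$$
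and $G(x)=\prod_{i<j}e^{-x_j}S(e^{x_i},e^{x_j})$. Then \eqref{fischer} becomes $\alpha=G(\partial_\ell)\alpha_0$, and the integrand of \eqref{CPformula} becomes
\begin{equation}\label{integrand}
\det[f_a(x_j)]\,G(x)^{-1}e^{-\ell\cdot x}\prod_j\frac{dx_j}{2\pi\ii}.
\end{equation}
Near the origin $G=\exp(\sum_{i<j}x_ix_j)\,\widetilde G$, where $\widetilde G=\exp\sum_{i<j}L(x_i,x_j)$ and
\begin{equation}\label{L}
L(x,y)=\log\big(1-(e^x-1)(e^{-y}-1)\big)-xy=\tfrac12(x^2y-xy^2)+\cdots .
\end{equation}
The Taylor coefficients of $L$ satisfy $|L_{nn'}|\le C^{n+n'}$. They vanish unless $n,n'\ge1$ and $n+n'\ge3$.

The row $\mu^k$ is a Hahn ensemble \cite{J}: $\beta^H$ is proportional to $V(\ell)\prod_jb_{N+k-2,N-k+1}(\lambda_j+j-2)$. By the Rodrigues formula \cite[Section 9.5]{KLS}, the $a$--th backward difference of $b_{m-a,\nu+a}$ is $b_{m,\nu}$ times a polynomial of degree $a$. Hence $\beta^H$ is a constant multiple of the integral of \eqref{integrand} over the unit circles, with $f_a^H$ in place of $f_a$ and $1$ in place of $G$. The constant is $1$. Indeed, by Cauchy--Binet the sum of this integral against $\alpha_0$ is the determinant of the first $k$ Taylor coefficients of the functions $f^H_a=x^a+\cdots$.

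\subsection{Estimates in one variable}

Let $M(e^x)=\max_{|s|\le1}(1-s^2)\,|\cosh\frac x2+s\sinh\frac x2|$. This function is Lipschitz and bounded below on $|\Re x|\le1$.

\begin{lemma}\label{onevar}
For $|x|\le\delta_0$ we have $f_a(x)=x^a\exp(\sigma^2x^2/2+\psi_a(x))$, where $\psi_a$ is analytic and
$$\psi_a(x)=\psi_{a,2}x^2+\psi_{a,4}x^4+O(N|x|^6),\qquad|\psi_{a,2}|\le Ck,\qquad cN\le|\psi_{a,4}|\le CN .$$
For $|\Re x|\le1$ we have $|f_a(x)|\le C^k\sqrt N\,|2\sinh\frac x2|^aM(e^x)^N$. The same holds for $f_a^H$, with functions $\psi^H_a$. Finally,
\begin{equation}\label{Mbound}
M(e^{\ii\theta})\le\max\big(\cos\tfrac\theta2,\,3^{-1/2}\big)\ \ (|\theta|\le\pi),\qquad M(z)\le1.1\ \ (\tfrac12\le|z|\le1).
\end{equation}
\end{lemma}

\begin{proof}
In all cases $m,\nu\in[N-k,N+k]$, so the bound by $M^N$ follows from \eqref{eta}. With $v=1-s^2$ we have $M(e^{\ii\theta})^2=\max_{0\le v\le1}v^2(1-v\sin^2\frac\theta2)$. The maximum is at $v=1$ if $\sin^2\frac\theta2\le\frac23$, and it is at most $\frac13$ otherwise. For $\frac12\le|z|\le1$ we have $M(z)\le\max_s(1-s^2)(3+|s|)/\sqrt8<1.1$.

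The integral \eqref{eta} is the Laplace--type integral for the Gegenbauer polynomial of degree $m$ and parameter $\nu$. Therefore
$$\eta_{m,\nu}(x)=\prod_{n=1}^m\frac{\cosh\frac x2-y_n}{1-y_n},$$
where $y_n$ are the zeros of that polynomial. They are the eigenvalues of a Jacobi matrix with zero diagonal and off--diagonal entries $\frac12\big(1-\frac{\nu(\nu-1)}{(n+\nu)(n+\nu-1)}\big)^{1/2}$, $1\le n<m$. Hence $|y_n|\le0.9$, and $\log\eta_{m,\nu}$ is even, analytic and $O(N)$ on a fixed disc. Its second derivative at $0$ is the variance $\frac{m(m+2\nu)}{4(2\nu+1)}=\sigma^2+O(k)$. Its coefficient of $x^4$ is $-\sum_n\frac{2+y_n}{384(1-y_n)^2}\le-cN$. The factor $(2\sinh\frac x2)^a/x^a$ contributes only $O(k)$ to these quantities.
\end{proof}

\section{Localization}\label{S_loc}

Let $w$ be the density of $N(0,\sigma^2)$, and let $\mathrm{He}_n$ be the monic Hermite polynomials. Put
$$e_n(x)=\frac{(\sigma x)^n}{\sqrt{n!}},\qquad u_n(s)=\mathrm{He}_n(s/\sigma)\sqrt{\frac{w(s)}{n!}} .$$
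We declare the $e_n$ orthonormal and define a linear map by $\U e_n=u_n$. Let $X$ be multiplication by $x$, so that $Xe_n=\sqrt{n+1}\,e_{n+1}/\sigma$. For a polynomial $f$,
\begin{equation}\label{hermite}
\int_{\mathbb R}f(\ii\theta)e^{-\sigma^2\theta^2/2-\ii s\theta}\frac{d\theta}{2\pi}=\sqrt w\;\U f,\qquad
\partial_s\frac{\U f}{\sqrt w}=\frac{\U X^*f}{\sqrt w},\qquad s\,\U f=\sigma^2\U(X+X^*)f .
\end{equation}
The last identity and $[X^*,X]=\sigma^{-2}$ give
$$\int u_nu_{n'}e^{\ii\theta s}ds=e^{-\sigma^2\theta^2/2}\big\langle e^{-\ii\theta\sigma^2X^*}e_n,\,e^{\ii\theta\sigma^2X^*}e_{n'}\big\rangle .$$
For $n,n'\le\sigma^2$ the modulus is at most $\exp(-\sigma^2\theta^2/2+2\sigma^2|\theta|)$. By Poisson summation,
\begin{equation}\label{poisson}
\sum_{s\in\LL}u_n(s)u_{n'}(s)=\delta_{nn'}+O(e^{-cN}),\qquad n,n'\le\sigma^2 .
\end{equation}
Only such degrees will occur. We therefore treat $\U$ as an isometry into $\ell^2(\LL)$ and absorb the exponentially small errors into $o(1)$. In particular, $\Psi(\ell)=\det[u_a(\ell_j)]$ satisfies $\Pi_k=(1+O(e^{-cN}))\Psi^2$.

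Let $n_0=\lfloor\delta^3N\rfloor$. For a power series $F$, let $F^\flat$ be the sum of its terms of degree at most $n_0$ in each variable. For a bijection $\varpi:\{1,\dots,k\}\to\{0,\dots,k-1\}$ put $\Gamma_\varpi=\exp\big(\sum_j\psi_{\varpi(j)}(x_j)-\sum_{i<j}x_ix_j\big)$. Define three functions on $W$:
\begin{align*}
\A&=\U^{\otimes k}\,\widetilde G(X_1^*,\dots,X_k^*)\det[e_a(x_j)],\\
\B&=\U^{\otimes k}\Big((\widetilde G^{-1})^\flat\sum_\varpi\operatorname{sgn}(\varpi)\,\Gamma_\varpi^\flat\prod_je_{\varpi(j)}(x_j)\Big),\\
\B^H&=\U^{\otimes k}\det\big[e_a(x_j)\,(e^{\psi^H_a(x_j)})^\flat\big].
\end{align*}
Let $\BB=\{s\in\LL:|s|\le\sigma(3\sqrt k+\log N)\}$. Let $W_1$ consist of those $\ell\in W\cap\BB^k$ with all $\ell_{i+1}-\ell_i\ge2$. For $\ell\in W_1$ the row $\lambda$ is strictly increasing and $\lambda_j=N/2+o(N)$. Finally, put $\gamma(\ell)=\sigma^{\binom k2}\prod_a(a!)^{-1/2}\prod_jw(\ell_j)^{-1/2}$.

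\begin{proposition}\label{loc}
On $W_1$ we have $\alpha_0=\gamma\Psi$ and $\alpha=\gamma\A$. Moreover,
$$\sum_{W_1}\alpha_0\,\big(|\beta-\B/\gamma|+|\beta^H-\B^H/\gamma|\big)\le e^{-cN}.$$
\end{proposition}

\begin{proof}
The first identity is the Vandermonde determinant. A symmetric differential operator with constant coefficients and no constant term annihilates $V$. Hence $\alpha=\widetilde G(\partial_\ell)\alpha_0$, and the second identity follows from \eqref{hermite}.

Call a function on $W_1$ \emph{negligible} if it is $O(\rho^{\binom k2}e^{Ck^2-cN})$. Since $\prod_aa!\ge k^{\binom k2}C^{-k^2}$, we have $\alpha_0\le\rho^{-\binom k2}e^{Ck^2+o(N)}$ on $W_1$. Also $|W_1|\le N^k=e^{o(N)}$. As $t_0$ is small, it suffices to show that $\beta-\B/\gamma$ and $\beta^H-\B^H/\gamma$ are negligible. We treat $\beta$. For $\beta^H$ the same estimates apply and there are no poles.

\smallskip\noindent\emph{Step 1: residues.} Let $\tau z=1/(1-z)$, so that $S(z_i,z_j)=(1-z_j)(\tau z_j-z_i)$. Let $\mathbb T_-$ be the arc $|z|=1$, $|1-z|>1$. The map $\tau$ sends it to the segment $\Re z=\frac12$, $|z|<1$.

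View \eqref{CPformula} as an iterated residue at $0$, with $z_1$ innermost. Expand the contours of $z_k,z_{k-1},\dots,z_1$, in this order, to the unit circle. When $z_i$ is moved, the variables with smaller indices create no poles, because the Taylor coefficients of $1/S(z,z_i)$ in $z$ are polynomials in $z_i$. For almost all values of the outer variables the other poles $z_i=\tau z_j$, $j>i$, are simple.

Such a pole lies in the unit disc exactly when $|1-z_j|>1$. This fails if $z_j$ was placed on the segment by an earlier residue, so it requires $z_j\in\mathbb T_-$. If an earlier residue has already put some $z_{i'}$ at $\tau z_j$, the pole is cancelled by the antisymmetry of $\mathcal D$.

Thus $\beta$ is a signed sum of at most $k!$ integrals, indexed by collections of disjoint pairs $i<j$. Unpaired variables run over the unit circle. In a pair, $z_j$ runs over $\mathbb T_-$, $z_i=\tau z_j$, and $1/S(z_i,z_j)$ is replaced by $1/(1-z_j)$. Step 2 shows that all these integrands are bounded, which justifies the splitting.

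\smallskip\noindent\emph{Step 2: the far variables.} Split each unit circle into the arc $|\arg z|\le\delta$ and its complement. Fix one of the resulting terms, and let $F$ index the variables that are not on the small arc; paired variables belong to $F$. We show that the term is negligible if $n=|F|\ge1$.

If $i$ or $j$ is outside $F$, then $|S(z_i,z_j)|\ge\frac14$. We claim that
\begin{equation}\label{R}
\prod_{i<j\in F}\Big|\frac{z_j-z_i}{S(z_i,z_j)}\Big|\le C^{k^2},
\end{equation}
where the replacement of Step 1 is made for pairs. The factor of a pair is at most $2$. For the other factors put $\omega=e^{\ii\pi/3}$ and $v=\omega^2(z-\omega)/(z-\bar\omega)$. In this coordinate $\tau$ is multiplication by $\omega^2$, and
$$\Big|\frac{z_j-z_i}{S(z_i,z_j)}\Big|=\Big|\frac{v_j-v_i}{\omega^2v_j-v_i}\Big| .$$
The arc $\mathbb T_-$, the rest of the circle, and the segment become the rays $\arg v=\pi$, $0$, and $-\pi/3$. The angle between $\omega^2v_j$ and $v_i$ is at least $\pi/3$, unless $z_j\in\mathbb T_-$ and $z_i=\tau z_p$ for some $p\neq j$. Outside this exceptional case the factor is at most $2|v_j-v_i|/(|v_i|+|v_j|)\le2$.

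An exceptional factor is at most $(|v_j|+|v_p|)/|v_j-v_p|$, and it is compensated by the factor of $\{j,p\}$. Two exceptional factors compete for the same $\{j,p\}$ only if $j$ is itself paired with some $i'$. In that case we compensate the second one by the factor of $\{i,i'\}$. This proves \eqref{R}.

It remains to bound the polynomial $\mathcal D(z)/V(z_F)$. Move $z_j$ to $z_j+\zeta j/k$ for $j\in F$, where $|\zeta|=1/N$. The mean of $\log|V(z_F)|$ over this circle is at least $-\binom n2\log(kN)$. By subharmonicity, $|\mathcal D(z)/V(z_F)|$ is at most $N^{n^2}$ times the maximum of $|\mathcal D|$ at the moved points. We expand the determinant and apply Lemma \ref{onevar}; the move changes $M^N$ by a bounded factor. The entries, multiplied by $z_j^{-\lambda_j}$, are bounded as follows.

For $j\notin F$ the bound is $C^k\sqrt N|\theta|^ae^{-cN\theta^2}\le C^k\sqrt N(C\rho)^a$. For $j\in F$ it is $\rho^ae^{o(N)}M(z_j)^N$, since $\rho^{-k}=e^{o(N)}$, $|z_j|\ge\frac12$ and $\lambda_j=N/2+o(N)$. By \eqref{Mbound}, an unpaired $j\in F$ has $M(z_j)\le e^{-c\delta^2}$, and a pair has $M(z_i)M(z_j)\le1.1\cdot\sqrt3/2<1$. So every index in $F$ gains a factor $e^{-cN}$, which beats $N^{n}e^{o(N)}$. The term is negligible, and so is the sum of all such terms.

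\smallskip\noindent\emph{Step 3: truncation.} We are left with the integral of \eqref{integrand} over $x=\ii\theta$, $\theta\in[-\delta,\delta]^k$. There the integrand is
$$e^{-\sigma^2|\theta|^2/2-\ii\ell\cdot\theta}\;\widetilde G^{-1}\sum_\varpi\operatorname{sgn}(\varpi)\,\Gamma_\varpi\prod_jx_j^{\varpi(j)} .$$
By \eqref{hermite}, truncating $\Gamma_\varpi$ and $\widetilde G^{-1}$ and integrating over $\mathbb R^k$ gives exactly $\B/\gamma$.

Expand $\Gamma_\varpi$ and $\widetilde G^{-1}$ in monomials $x^n$ and $x^{n'}$, where $n,n'$ are multi--indices. Estimate the coefficients by Cauchy's inequality with radii $2\min(|\theta_j|,\delta)$. The product of the two terms is then at most
$$C^{k^2}\prod_j2^{-n_j-n_j'}e^{\sigma^2\theta_j^2/8}.$$
For $|\theta_j|\le\delta$ this holds for all $n_j,n_j'$, because $CN\theta_j^4\le\sigma^2\theta_j^2/8$. For $|\theta_j|>\delta$ it holds when $n_j,n'_j\le n_0$, because $(|\theta_j|/\delta)^{2n_0}\le e^{\delta N\theta_j^2}$. Also $|\theta_j|^a\le(2\rho)^ae^{\sigma^2\theta_j^2/8}$. Hence the terms of both integrals are dominated by $C^{k^2}\rho^{\binom k2}\prod_j2^{-n_j-n_j'}e^{-\sigma^2\theta_j^2/4}$. The two integrals differ only where some $n_j$ or $n_j'$ exceeds $n_0$, or some $|\theta_j|$ exceeds $\delta$. This part is negligible.
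\end{proof}

\section{Slater determinants}\label{S_slater}

This section shows that $\A$ and $\B$ are nearly proportional to $\Psi$. Norms of functions of $\ell$ are taken in $\ell^2(W)$, unless a subset is indicated.

\begin{proposition}\label{key}
There are a real number $\Lambda=O(k^2\rho^3)$ and a real symmetric polynomial $\Theta(\ell)$ of degree at most $4$, with $ct^2\le\|\Theta\Psi\|\le Ct^2$, such that
$$\|e^{\Lambda}\A-\Psi\|_{W_1}+\|e^{-\Lambda}\B-(1+\Theta)\Psi\|_{W_1}\le Ct^3+o(1),\qquad\|\B^H-\Psi\|\le Ct^2+o(1).$$
If $k\to\infty$, then $\Lambda\sim\frac{64}{315\pi^2}k^2\rho^3$.
\end{proposition}

We derive it from a deterministic lemma. Identify $\mathbb C^k$ with the span of $e_0,\dots,e_{k-1}$, and let $P$ be the orthogonal projection onto it. For a linear map $U:\mathbb C^k\to\ell^2(\LL)$ put $\wedge U(\ell)=\det[(Ue_a)(\ell_j)]$, so that $\|\wedge U\|^2=\det U^*U$.

Take $\xi\in\mathbb R$ and set $\chi_a(x)=\psi_a(x)+\ii\xi x+x^2/2$. Take analytic functions $\phi_s(x)=\sum_n\phi_{s,n}x^n$, $s\in\LL$, such that
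\begin{equation}\label{Y}
|\phi_s(x)|\le Y\big(\rho^{1/2}|x|+\rho^{-1/2}|x|^2\big),\qquad|x|\le\delta_0 .
\end{equation}
Define
$$Je_a=e_a\,(e^{\chi_a})^\flat,\qquad(\M_\phi f)(s)=\big(\U\,(e^{\phi_s})^\flat(X)f\big)(s),$$
$$\kappa_n(s)=\sum_au_a(s)\,(\U X^ne_a)(s),\qquad\T(\phi)=\sum_s\sum_{n\le n_0}\phi_{s,n}\kappa_n(s).$$
Put $\epsilon=Y\rho^{3/2}$ and $Z=Y^2\rho/k+\xi^2\rho^2$. Note that $\epsilon^2\le Z$.

\begin{lemma}\label{onebody}
There is a polynomial $\Theta$ as in Proposition \ref{key}, not depending on $\xi$ and $\phi$, such that
\begin{equation}\label{star}
\big\|e^{-\T(\phi)}\wedge(\M_\phi J)-(1+\Theta)\Psi\big\|\le C\big(\sqrt k\,\epsilon+\sqrt Z+t^4+o(1)\big)e^{CkZ}.
\end{equation}
The same holds for $\chi_a=\psi_a^H$, with another such polynomial. It also holds with $\Theta=0$ if $\chi_a=0$ and $X$ is replaced by $X^*$ in $\M_\phi$ and $\kappa_n$.
\end{lemma}

In both proofs we write $r_n=\sqrt{k+n}/\sigma$. Then $r_n^2=\rho^2(1+n/k)$, and $r_n$ is as small as we like for $n\le n_0$, by the choice of $\delta$.

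\begin{proof}[Proof of Proposition \ref{key}]
The claim on $\B^H$ is \eqref{star} with $\phi=0$.

\smallskip\noindent\emph{Step 1: a Gaussian field.} Put $p=e^x-1$ and $q=e^{-y}-1$. By \eqref{L}, $L(x,y)=\sum_{m\ge0}p_m(x)q_m(y)$, where
$$p_0=-\rho^{1/2}x,\quad q_0=\rho^{-1/2}(q+y),\qquad p_1=-\rho^{-1/2}(p-x),\quad q_1=\rho^{1/2}q,$$
and $p_m=-p^m/m$, $q_m=q^m$ for $m\ge2$. The functions $p_m$, $q_m$ satisfy \eqref{Y} with $Y=C2^{-m}$.

Label the points of $\BB$ by $0,1,2,\dots$. For each dyadic interval of labels $I$, with halves $I^-$ and $I^+$, and each $m$, take an independent standard complex Gaussian $\zeta_{I,m}$. We need only $O(N)$ intervals, in $O(\log N)$ generations. Set $\phi_s=0$ outside $\BB$, and for $s\in\BB$ set
$$\phi_s=\sum_m\Big(\sum_{I:\,s\in I^+}\bar\zeta_{I,m}\,q_m-\sum_{I:\,s\in I^-}\zeta_{I,m}\,p_m\Big).$$
For $s<s'$ in $\BB$ exactly one $I$ has $s\in I^-$ and $s'\in I^+$. Thus $\E\phi_s(x)\phi_{s'}(y)=-L(x,y)$, while $\E\phi_s(x)\phi_s(y)=0$. The field satisfies \eqref{Y} with $Y'=C\log N\sum_m2^{-m}\max_I|\zeta_{I,m}|$, and $\E\exp(cY'^2/\log^3N)\le C$.

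Let $\xi$ be an independent $N(0,1)$ variable. For $\ell\in W_1$,
$$\E\exp\sum_j\phi_{\ell_j}(x_j)=\widetilde G^{-1},\qquad\E\exp\sum_j\chi_{\varpi(j)}(x_j)=\Gamma_\varpi .$$
Truncation acts on each variable separately, so $\B=\E\wedge(\M_\phi J)$ on $W_1$.

\smallskip\noindent\emph{Step 2: shifting the field.} Put $\phi^0_s(x)=\E[\phi_s(x)\T(\phi)]$ and $\Lambda=\frac12\E\,\T(\phi)^2$. Then $\T(\phi^0)=2\Lambda$, and
\begin{equation}\label{Lambda}
\Lambda=-\sum_{s<s'\in\BB}\ \sum_{n,n'\le n_0}L_{nn'}\,\kappa_n(s)\kappa_{n'}(s').
\end{equation}
For a linear functional $\mathcal F$ of the field, the formula for Gaussian exponential moments gives
$$\E e^{\mathcal F(\phi)}=e^\Lambda\,\E e^{\mathcal F(\phi+\phi^0)-\T(\phi+\phi^0)} .$$
We apply this to $\mathcal F=\sum_j\phi_{\ell_j}(x_j)$ and take Taylor coefficients. On $W_1$ we get
\begin{equation}\label{shifted}
e^{-\Lambda}\B=\E\big[e^{-\T(\phi+\phi^0)}\wedge(\M_{\phi+\phi^0}J)\big].
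\end{equation}
By Cauchy--Schwarz, $\sum_s|\kappa_n(s)|\le Ckr_n^n$. The properties of $L_{nn'}$ now give $\Lambda=O(k^2\rho^3)$ and $|\phi^0_s(x)|\le Ck(\rho^2|x|+\rho|x|^2)$. So $\phi+\phi^0$ satisfies \eqref{Y} with $Y=Y'+Ck\rho^{3/2}$. For this $Y$,
$$\sqrt k\,\epsilon\le\sqrt k\rho^{3/2}Y'+Ct^3,\qquad kZ\le2\rho Y'^2+Ct^4+\tfrac83t^2\xi^2 .$$
We have $\rho\le CN^{-1/4}$ and $\sqrt k\rho^{3/2}\le CN^{-1/8}$. Hence $\E Z=o(1)$, and $\E e^{2CkZ}$ is bounded when $t_0$ is small. By Cauchy--Schwarz, the right side of \eqref{star} has expectation at most $Ct^3+o(1)$. With \eqref{shifted} this proves the estimate for $\B$.

For $\A$ we change the sign of every $p_m$, take $\chi_a=0$ and use $X^*$. Truncation is harmless here, since $X^{*n}P=0$ for $n\ge k$. We get $\|e^{\Lambda^*}\A-\Psi\|_{W_1}\le Ct^3+o(1)$, where $\Lambda^*$ is \eqref{Lambda} with $\kappa_n$ replaced by its analogue $\kappa_n^*$ for $X^*$. The functions $\kappa_n$ and $\kappa_n^*$ are the diagonals of $\U X^nP\,\U^*$ and $\U PX^n\U^*$. The difference $X^nP-PX^n=(1-P)X^nP$ has rank at most $n$ and norm at most $r_n^n$. Therefore $\sum_s|\kappa_n-\kappa_n^*|\le Cnr_n^n$, and $\Lambda-\Lambda^*=O(k\rho^3)=o(1)$.

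\smallskip\noindent\emph{Step 3: the value of $\Lambda$.} Let $k\to\infty$. For $n=0,1,2$ let $\mathsf K_n$ be the signed measure with mass $\kappa_n(s)/(k\rho^n)$ at the point $v=s/(2\sigma\sqrt k)$. By \eqref{hermite}, multiplication by $v$ acts as $(X+X^*)/2\rho$. The operator $X/\rho$ is a shift with weights $\sqrt{(a+1)/k}$. Therefore
$$\int v^m\,d\mathsf K_n=\frac1k\tr P\Big(\frac{X+X^*}{2\rho}\Big)^m\Big(\frac X\rho\Big)^n+o(1)\longrightarrow\frac1\pi\int_{|\zeta|<1}(\Re\zeta)^m\zeta^n\,d^2\zeta .$$
These are the moments of the densities $\frac2\pi\sqrt{1-v^2}$ times $1$, $v$, and $v^2-\frac{1-v^2}3$. By Cauchy--Schwarz, $\int|f|\,d|\mathsf K_n|\le C(\int f^2d\mathsf K_0)^{1/2}$ for every $f$. So the measures converge weakly, and their total variations put vanishing mass outside $[-1,1]$ and on shrinking intervals. The terms of \eqref{Lambda} with $n+n'\ge4$ sum to $O(k^2\rho^4)$. The two remaining terms give
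$$\frac\Lambda{k^2\rho^3}\to-\frac4{3\pi^2}\int_{-1}^1(1-v^2)^2\Big(v^2-\frac{1-v^2}3\Big)dv=\frac{64}{315\pi^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{onebody}]
We treat the first case; the other two are covered by the same estimates. Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

For a series $g=\sum g_nx^n$ whose coefficients depend on $s$ or on $a$, put
$$\|g\|_*=\sum_{n\le n_0}(n+1)(2r_n)^n\sup|g_n|\le\sum_{n\le n_0}(n+1)2^{-n}\sup_{|x|=4r_n}|g(x)| .$$
On the circle $|x|=4r_n$ we have $|\chi_a|\le C(t^2+\sqrt Z)(1+n)^2$ and $|\phi_s|\le C\epsilon(1+n)$. We also have
$$|\chi_a|,\ |\phi_s|\le C(1+Z)+n/5 .$$
This follows from $(k+n)^2/N\le2t^2+2\delta^3n$ and $C\epsilon n/k\le n/10+C'\epsilon^2N/k^2$, where $\epsilon^2N/k^2\le\frac83Z$. Let $\chi_a^{(1)}=(\psi_{a,2}+\frac12)x^2+\psi_{a,4}x^4$. Using also $N\rho^6=o(1)$, we obtain
\begin{equation}\label{majorants}
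\begin{gathered}
\|e^\chi-1\|_*\le C(t^2+\sqrt Z)e^{CZ},\qquad\|e^\chi-1-\chi^{(1)}\|_*\le C(t^4+\sqrt Z+o(1))e^{CZ},\\
\|\phi\|_*\le C\epsilon,\qquad\|e^\phi-1\|_*\le C\epsilon e^{CZ},\qquad\|e^\phi-1-\phi\|_*\le C\epsilon^2e^{CZ}.
\end{gathered}
\end{equation}

Define $\mathcal Ne_m=2^{\max(m-k,0)}e_m$. Then $\|X^n\mathcal N^{-1}\|\le r_n^n$ and $\|\mathcal NX^nP\|\le(2r_n)^n$. The operator $(1-P)X^nP$ has rank at most $n$. Consequently:
\begin{itemize}
\item the map $f\mapsto(\U g_s^\flat(X)f)(s)$, composed with $\mathcal N^{-1}$, has norm at most $C\|g\|_*$;
\item the map $R:e_a\mapsto e_ag_a^\flat$ satisfies $\|\mathcal NR\|\le\|g\|_*$ and $\|\mathcal N(1-P)R\|_1\le\|g\|_*$.
\end{itemize}

Fix a small $c_1>0$. If $Z>c_1$, then $\|\M_\phi J\|\le Ce^{CZ}$ and $|\T(\phi)|\le Ck\epsilon$. The left side of \eqref{star} is then at most $e^{CkZ}$, and \eqref{star} holds. Assume from now on that $Z\le c_1$.

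The matrix $PJ$ is unitriangular, and $\|PJ-1\|\le C(t^2+\sqrt Z)\le\frac12$. So, without changing $\wedge(\M_\phi J)$, we may replace $J$ by $J(PJ)^{-1}=J_0+B$. Here $J_0$ is the inclusion of $\mathbb C^k$ and $PB=0$. Define $B_1e_a=(1-P)e_a\chi_a^{(1)}$. By \eqref{majorants},
$$\|\mathcal NB\|_1\le C,\qquad\|B_1\|_2\le Ct^2,\qquad\|B-B_1\|_2\le C(t^4+\sqrt Z)+o(1).$$
Let $U_0=\U J_0$ and $D=\M_\phi(J_0+B)-U_0$. Write $D=\U B+D_1+D_2$, where $D_1$ is the part of $\M_\phi J_0$ linear in $\phi$. Then $\tr U_0^*D_1=\T(\phi)$, $\|D_1\|_2+\|D_2\|_2\le C\sqrt k\epsilon$ and $\|D_2\|_1\le C(k\epsilon^2+\epsilon)$. Since $U_0^*\U B=0$, we get
\begin{equation}\label{D}
|\tr U_0^*D-\T(\phi)|\le C(k\epsilon^2+\epsilon),\qquad\|D-\U B_1\|_2\le C(\sqrt k\epsilon+\sqrt Z+t^4)+o(1).
\end{equation}

Now put $\W(D)=e^{-\tr U_0^*D}\wedge(U_0+D)$. For a positive semidefinite matrix $Q$ we have $\det Q\le\exp\tr(Q-1)$. This gives $\|\W(D)\|\le e^{\|D\|_2^2/2}$, the usual bound for regularized determinants. Since $\W$ is holomorphic, Cauchy's estimates yield
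$$\|\W(D)-\W(D')\|\le C\|D-D'\|_2\,e^{C\|D\|_2^2+C\|D'\|_2^2},\qquad\W(\U B_1)=\Psi+\Psi_1+O(\|B_1\|_2^2),$$
where $\Psi_1$ is the derivative of $\W$ at $0$ in the direction $\U B_1$. Together with \eqref{D} and $k\epsilon^2\le kZ$, this proves \eqref{star} with $\Theta=\Psi_1/\Psi$.

Finally, $\Psi_1$ is a linear combination of the determinants obtained from $\Psi$ by replacing one $u_a$ with $u_n$, $k\le n\le a+4$. The coefficients are the entries of $B_1$. Hence $\Theta$ is a symmetric polynomial of degree at most $4$. These determinants are orthonormal, so $\|\Psi_1\|=\|B_1\|_2$. The entry of $B_1$ taking $e_{k-1}$ to $e_{k+3}$ has modulus at least $|\psi_{k-1,4}|\rho^4\ge ct^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S_main}

We first record some facts about GUE. Let $y=\sigma g^k$. Its density $p$ is proportional to $V(y)^2e^{-|y|^2/2\sigma^2}$ on $y_1<\dots<y_k$. Put
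$$\Sigma=\sum_{i<j}\frac{j-i}{y_j-y_i},\qquad\Sigma_2=\sum_{i<j}\frac{(j-i)^2}{(y_j-y_i)^2},\qquad\Xi=\sum_id_i\,\partial_i\log p=2\Sigma-\frac{d\cdot y}{\sigma^2}.$$

\begin{lemma}\label{gue}
We have
$$\E\sum_{i<j}(y_j-y_i)^{-2}=\frac{k(k-1)}{4\sigma^2},\qquad\E\Sigma_2+\E\Xi^2\le\frac{Ck^3}N .$$
If $k\le t_0\sqrt N$, then $\TV(\Pi_k,[y]_\LL)$ and $\Pi_k(W\setminus W_1)$ are at most $Ct+o(1)$.
\end{lemma}

\begin{proof}
The density vanishes to second order on the walls. Hence $\E(\partial\log p)^2=-\E\,\partial^2\log p$ for every directional derivative $\partial$. Sum this over the coordinate directions, using $\sum_i(\partial_i\log V)^2=2\sum_{i<j}(y_j-y_i)^{-2}$ and $\E|y|^2=k^2\sigma^2$. This gives the first identity.

By Jensen's inequality, each term of $\Sigma_2$ is at most the average of $(y_{m+1}-y_m)^{-2}$ over $i\le m<j$. So $\Sigma_2\le k\sum_m(y_{m+1}-y_m)^{-2}$. In the direction $d$ we get $\E\Xi^2=2\E\Sigma_2+|d|^2/\sigma^2$.

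Embed $\ell^2(\LL)$ in $L^2(\mathbb R)$ as step functions. For $f$ in the span of $u_0,\dots,u_{k-1}$ we have $\|f-f([\,\cdot\,]_\LL)\|\le\|f'\|\le\rho\|f\|$. So the continuous and lattice versions $U_c$, $U_0$ of $\U J_0$ satisfy $\|U_c-U_0\|_2\le Ct$. It follows that
$$|\langle\wedge U_0,\wedge U_c\rangle|^2=\det(U_c^*U_0U_0^*U_c)\ge1-Ct^2-o(1).$$
Since $(\wedge U_c)^2=p$, this bounds the Hellinger distance, and $\TV(\Pi_k,[y]_\LL)\le Ct+o(1)$.

By the first identity, $y$ has a gap smaller than $3$ with probability $O(t^2)$. The standard bound $\Prob(\max_i|g_i^k|>2\sqrt k+u)\le2e^{-u^2/2}$ shows that $[y]_\LL\in\BB^k$ with probability $1-o(1)$.
\end{proof}

Since $\alpha\le\alpha_0$, Propositions \ref{loc} and \ref{key} and the Cauchy--Schwarz inequality give
\begin{equation}\label{row}
\sum_{W_1}\big|\alpha\beta-(1+\Theta)\Psi^2\big|\le Ct^3+o(1).
\end{equation}
Write $f\approx f'$ if $\sum_{W_1}|f-f'|\to0$. If $k=O(N^{3/7})$, then $\Lambda$ is bounded and $t\to0$. In the same way we get
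\begin{equation}\label{four}
\alpha\beta\approx e^\Lambda\alpha\beta^H\approx\alpha_0\beta^H\approx e^{-\Lambda}\alpha_0\beta\approx\Psi^2 .
\end{equation}

\medskip\noindent\emph{Part 3.} If $t\to0$, then \eqref{row} and Lemma \ref{gue} give both convergences. The estimates are uniform, so they apply to all rows $j\le k$.

For the converse it suffices to show that $\liminf\TV(\ell^k,\Pi_k)>0$ when $k/\sqrt N$ tends to a small positive number. The variable $\Theta(y)$ is a polynomial of degree at most $4$ in the Gaussian matrix entries. By hypercontractivity \cite[Theorem 5.10]{Ja}, its $L^4$ norm is at most $9$ times its $L^2$ norm. Expand $\Psi^2$ and the powers of $\Theta$ into products of functions of one variable, and use \eqref{hermite} and \eqref{poisson}. This shows that the first four moments of $\Theta$ under $\Pi_k$ and under $p$ differ by $e^{o(N)-cN}$.

H\"older's inequality now gives $\sum_W|\Theta|\Psi^2\ge ct^2$. By Cauchy--Schwarz and Lemma \ref{gue}, the set $W\setminus W_1$ contributes at most $Ct^{5/2}+o(1)$ to this sum. So \eqref{row} yields
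$$2\,\TV(\ell^k,\Pi_k)\ge ct^2-Ct^{5/2}-o(1),$$
which is bounded below when $t$ is small and fixed.

\medskip\noindent\emph{Part 2.} The distance is nondecreasing in $k$, so we may assume that $r<\infty$. Then $\Lambda\to\varkappa_2r^{7/2}$ by Proposition \ref{key}. Let $\mathcal S$ be the set of monotone triangles whose last row corresponds to a point of $W_1$. By \eqref{four}, $\lambda^{\le k}\in\mathcal S$ with probability tending to $1$, and
$$\sum_{T\in\mathcal S}\big|\Prob(\lambda^{\le k}=T)-e^\Lambda\Prob(\mu^{\le k}=T)\big|=\sum_{W_1}\alpha\,|\beta-e^\Lambda\beta^H|\to0 .$$
Hence the pointwise minimum of the two laws has total mass $e^{-\Lambda}+o(1)$. This mass equals $1-\TV$.

\medskip\noindent\emph{Part 1.} By monotonicity in $k$ we may again assume that $r<\infty$. Then $\Lambda\to0$. Let $\mathcal I$ be the set of integer patterns with $k$ rows in which all interlacing inequalities are strict. The number of entries $-1$ is maximal exactly when $\lambda^{\le k}\in\mathcal I$. Subtracting $2i-j$ from $\lambda^j_i$ turns $\mathcal I$ into the set of all Gelfand--Tsetlin patterns. So $\mathcal I$ contains $V(\lambda-d)/\prod_aa!$ patterns with a given strictly increasing last row $\lambda$.

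By Lemma \ref{gue}, the variables $\Xi$, $\Sigma_2$ and $\sum_{i<j}(y_j-y_i)^{-1}$ tend to $0$ in probability; the last one has mean $O(k^2/\sigma)$. Let $\mathsf F$ be the distribution function of the semicircle law on $[-2,2]$. If $r>0$, Wigner's theorem gives, in probability,
$$\frac{d\cdot y}{\sigma^2}\sim\frac{k^{5/2}}\sigma\int x\big(\mathsf F(x)-\tfrac12\big)d\mathsf F(x)=\frac{128}{45\pi^2}\,\frac{k^{5/2}}\sigma .$$
If $r=0$, the left side is at most $|d||y|/\sigma^2$ and tends to $0$. In both cases $2\Sigma\to\varkappa_1r^{5/2}$. Expanding the logarithm, we find that for $m=0,1,2$ and any random vector $v$ with uniformly bounded coordinates,
\begin{equation}\label{ratio}
\frac{V(y-md+v)}{V(y)}\to\exp\Big(-\frac m2\varkappa_1r^{5/2}\Big)\quad\text{in probability}.
\end{equation}
From \eqref{four}, Lemma \ref{gue} and \eqref{ratio} we get
$$\Prob(\lambda^{\le k}\in\mathcal I)=\sum_{W_1}\Psi^2\,\frac{V(\ell-2d)}{V(\ell)}+o(1)\to e^{-\varkappa_1r^{5/2}},$$
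since the ratio in the sum lies in $[0,1]$. This is the first claim.

Now let $\hat\lambda^{\le k}=[\frac{N+1}2+\sigma g^{\le k}]$. Given $y$, the lower rows of $\sigma g^{\le k}$ are uniform on the interlacing polytope \cite{Bar}, whose volume is $V(y)/\prod_aa!$. Take a pattern in $\mathcal I$ with last row $\hat\lambda^k$. The unit cube of lower rows that round to it lies inside the polytope. So all such patterns are equally likely. When $\hat\lambda^k$ is strictly increasing, their total conditional probability is $V(\hat\lambda^k-d)/V(y)$. By \eqref{ratio},
$$\Prob(\hat\lambda^{\le k}\in\mathcal I)\to e^{-\varkappa_1r^{5/2}/2}.$$
If $r>0$, the event $\mathcal I$ has different limiting probabilities under the two laws, so their distance does not tend to $0$.

If $r=0$, both laws concentrate on $\mathcal I$, and both are uniform there given the last row. It remains to compare the last rows. By part 3, $\lambda^k$ is close in total variation to $[\frac{N+1}2+y-d]$. Finally,
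$$\TV(y-d,y)\le\int|d\cdot\nabla p|=\E|\Xi|\to0 .$$
This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{indep}}\label{S_indep}

For two random elements let $\dep(\cdot,\cdot)$ be the total variation distance between their joint law and the product of their laws. For GUE, the next lemma is a quantitative form of the extremality of the corners process among Gibbs measures, which is part of the classification in \cite{OV}.

\begin{lemma}\label{mixing}
For $4k\le K\le N/2$, both $\dep(g^k,g^K)$ and $\dep(\mu^k,\mu^K)$ are at most $C\sqrt{k/K}$.
\end{lemma}

\begin{proof}
Use the coordinates $x_i=g^j_i$ or $x_i=\mu^j_i+i-\frac{N+j}2-1$ on row $j$. The row is an orthogonal polynomial ensemble; let $Q^j_n$ be its monic Hermite or Hahn polynomials. For partitions $\nu$ with at most $j$ parts (and $\nu_1<N$ in the Hahn case), the functions
$$\mathcal H^j_\nu=\det[Q^j_{\nu_i+j-i}(x_m)]_{i,m=1}^j\big/\det[x_m^{j-i}]_{i,m=1}^j$$
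form an orthogonal basis in $L^2$ of this row. Write $(j)_\nu=\prod(j+\mathfrak c)$, where $\mathfrak c$ runs over the contents of the boxes of $\nu$.

The squared norm of $\mathcal H^j_\nu$ is the product over the boxes of the recurrence coefficients $\|Q^j_{j+\mathfrak c}\|^2/\|Q^j_{j+\mathfrak c-1}\|^2$. By \cite[Sections 9.5 and 9.15]{KLS}, these are equal, in the two cases, to
$$j+\mathfrak c\qquad\text{and}\qquad(j+\mathfrak c)(2N-j+\mathfrak c)\,\frac{(N-1-\mathfrak c)(3N-1+\mathfrak c)}{4(4(N+\mathfrak c)^2-1)} .$$
In both cases $\|\mathcal H^K_\nu\|^2/\|\mathcal H^k_\nu\|^2\le(K)_\nu/(k)_\nu$.

The derivative of $Q^{j+1}_{n+1}$, or its central difference in the Hahn case, is $(n+1)Q^j_n$. Given row $j+1$, row $j$ has weight $j!\,V(x^j)/V(x^{j+1})$ on the interlacing region. Integrating or summing the determinant, we get
$$\E[\mathcal H^j_\nu\mid x^{j+1}]=\frac{(j)_\nu}{(j+1)_\nu}\,\mathcal H^{j+1}_\nu .$$
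So conditional expectation from row $k$ to row $K$ has squared singular values at most $(k)_\nu/(K)_\nu$. This is at most $\prod_iq_{\nu_i}$, where $q_n=\prod_{m=0}^{n-1}\frac{k+m}{K+m}$. The $\chi^2$ distance between the joint law and the product is the sum of the squared singular values over $\nu\ne\emptyset$. It is therefore at most $\prod_{n\ge1}(1-q_n)^{-1}-1$. By Gauss's summation formula $\sum_{n\ge1}q_n=k/(K-k-1)$, and the lemma follows.
\end{proof}

In both parts of the theorem it suffices to show that the top array is asymptotically independent of the other three together. The same argument then applies to each side, and joint independence follows.

Take $K>k$, and suppose that $\lambda^K_1>k$ and $\lambda^K_K\le N-k$. Then the first $K$ rows of the matrix vanish in the first $k$ and the last $k$ columns. On this event the other three arrays coincide with a function $\mathcal Y$ of $(\lambda^j)_{j\ge K}$. Note also that $\lambda^1,\lambda^2,\dots$ is a Markov chain.

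For part 1 choose $K$ with $k=o(K)$ and $K=o(N^{3/7})$. By \eqref{row} and Lemma \ref{gue}, the event above has probability tending to $1$. The Markov property, part 2 of Theorem \ref{main} and Lemma \ref{mixing} give
$$\dep(\lambda^{\le k},\mathcal Y)\le\dep(\lambda^k,\lambda^K)\le\dep(\mu^k,\mu^K)+o(1)\to0 .$$

For part 2 we use \cite[Theorem 1.3]{GL}. It states that for $\Delta<1$ there are constants $\mathfrak m$ and $\mathfrak s>0$ such that $(\lambda^j_i-\mathfrak mN)/(\mathfrak s\sqrt N)$ converges to $g^j_i$ in finite--dimensional distributions. By the symmetries of the square it applies to each side, possibly with $\mathsf a$ and $\mathsf b$ exchanged. Necessarily $0<\mathfrak m<1$, because $1\le\lambda_1^1\le N$.

Fix $K\ge4k$. With probability tending to $1$, the event above holds and the first $K$ rows interlace strictly. In a strictly interlacing pattern, row $j$ has $2j-1$ vertices of weight $\mathsf c$. Its numbers of vertices of weights $\mathsf a$ and $\mathsf b$ are affine functions of $\sum_i\lambda^j_i-\sum_i\lambda^{j-1}_i$, with slopes $\pm1$ not depending on $j$. So the weight of the first $K$ rows depends only on $\lambda^K$, and such patterns are conditionally uniform.

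After rescaling, these conditional laws converge to the uniform law on the interlacing polytope. Let $f$ be a continuous function of the rescaled array $\lambda^{\le k}$ with $|f|\le1$. Then $\E[f\mid\lambda^K]$ converges in distribution to $\E[f(g^{\le k})\mid g^K]$. For any function $f'$ of the other three arrays with $|f'|\le1$, the Markov property and Lemma \ref{mixing} give
$$\limsup_{N\to\infty}|\operatorname{Cov}(f,f')|\le\E\big|\E[f(g^{\le k})\mid g^K]-\E f(g^{\le k})\big|\le C\sqrt{k/K}.$$
Letting $K\to\infty$ finishes the proof. \qed

\begin{thebibliography}{CDP}

\bibitem[A]{A} A.~Aggarwal, Arctic boundaries of the ice model on three-bundle domains, Invent. Math. 220 (2020), 611--671.

\bibitem[ACJ]{ACJ} A.~Ayyer, S.~Chhita, K.~Johansson, GOE fluctuations for the maximum of the top path in alternating sign matrices, Duke Math. J. 172 (2023), 1961--2014.

\bibitem[Bar]{Bar} Yu.~Baryshnikov, GUEs and queues, Probab. Theory Related Fields 119 (2001), 256--274.

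\bibitem[BO]{BO} A.~Bufetov, E.~Obukhov, The limit shape of uniform alternating sign matrices, arXiv:2612.02173.

\bibitem[CDP]{CDP} F.~Colomo, G.~Di Giulio, A.~G.~Pronko, Six-vertex model on a finite lattice: integral representations for nonlocal correlation functions, Nuclear Phys. B 972 (2021), 115535.

\bibitem[CP]{CP} F.~Colomo, A.~G.~Pronko, An approach for calculating correlation functions in the six-vertex model with domain wall boundary conditions, Theoret. Math. Phys. 171 (2012), 641--654, arXiv:1111.4353.

\bibitem[F]{F} I.~Fischer, The number of monotone triangles with prescribed bottom row, Adv. in Appl. Math. 37 (2006), 249--267, arXiv:math/0501102.

\bibitem[G]{G} V.~Gorin, From alternating sign matrices to the Gaussian unitary ensemble, Comm. Math. Phys. 332 (2014), 437--447, arXiv:1306.6347.

\bibitem[GL]{GL} V.~Gorin, K.~Liechty, Boundary statistics for the six-vertex model with DWBC, arXiv:2310.12735.

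\bibitem[GP]{GP} V.~Gorin, G.~Panova, Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory, Ann. Probab. 43 (2015), 3052--3132.

\bibitem[Ja]{Ja} S.~Janson, Gaussian Hilbert Spaces, Cambridge University Press, 1997.

\bibitem[J]{J} K.~Johansson, Non-intersecting paths, random tilings and random matrices, Probab. Theory Related Fields 123 (2002), 225--280.

\bibitem[JN]{JN} K.~Johansson, E.~Nordenstam, Eigenvalues of GUE minors, Electron. J. Probab. 11 (2006), 1342--1371.

\bibitem[KLS]{KLS} R.~Koekoek, P.~A.~Lesky, R.~F.~Swarttouw, Hypergeometric Orthogonal Polynomials and Their $q$-Analogues, Springer, 2010.

\bibitem[Li]{Li} Y.~Li, The Colomo--Pronko conjecture for frozen-corner alternating sign matrices, arXiv:2609.14351.

\bibitem[L]{L} Y.~Liao, The Airy line ensemble at the edge of uniform alternating sign matrices, arXiv:2609.20603.

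\bibitem[LZ]{LZ} Y.~Liao, J.~Zhang, Arctic edge fluctuations of the domain-wall six-vertex model, arXiv:2612.09921.

\bibitem[OV]{OV} G.~Olshanski, A.~Vershik, Ergodic unitarily invariant measures on the space of infinite Hermitian matrices, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 137--175.

\bibitem[RR]{RR} M.~Z.~R\'acz, J.~Richey, A smooth transition from Wishart to GOE, arXiv:1611.05838.

\bibitem[Z]{Z} D.~Zeilberger, Proof of the refined alternating sign matrix conjecture, New York J. Math. 2 (1996), 59--68.

\end{thebibliography}
\end{document}
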